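# Multi-logarithmic Zamolodchikov relations in WZNW and Toda theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Zamolodchikov relations of Liouville theory and of the $SL(2)$ WZNW model turn a degenerate field with one logarithm into a primary field. We show that they belong to a larger hierarchy, with one member for each singular vector of each Verma module over a simple Lie algebra or its affinization at non-critical level. The number of logarithms is a Bruhat distance. The coefficient is a product of Gamma functions divided by a sum over chains, and for integral weights of a simple Lie algebra this sum is an equivariant multiplicity of a Schubert variety. We obtain higher equations of motion for classical WZNW and Toda fields of any rank. At finite level, rational values included, we compute the coefficients exactly and relate those of $\widehat{sl}(2)$ to those of the Virasoro algebra.

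## 1 Introduction

Al. Zamolodchikov [1] attached a higher equation of motion to each degenerate field of Liouville theory. For a classical solution of $\partial\bar\partial\varphi=Me^{\varphi}$ these equations read

$$\bar D_mD_m\big[\varphi\,e^{\frac{1-m}2\varphi}\big]=(-2)^{1-m}M^m\,m!\,(m-1)!\;e^{\frac{1+m}2\varphi}.\tag{1.1}$$

Bertoldi, Bolognesi, Giribet, Matone and Nakayama [2] proved (1.1) for all $m$ by identifying $D_m$ with a uniformizing Schwarzian operator. They also matched it with the classical limit of the $SL(2,\mathbb R)_k$ relations of [3]. They left open the correspondence at finite $k$ and the geometrical meaning of the coefficients.

Supersymmetric and boundary versions have since been found [4]. There are probabilistic proofs at level two [5], and for boundary $sl(3)$ Toda theory up to level three [6]. Up to the normalization of the fields, the quantum coefficient is the first derivative of the norm of a null vector. Zamolodchikov's formula for this derivative was proved by Yanagida [7].

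All these results involve at most one logarithm. In higher rank, and in rank one at rational level, null vectors are nested inside one another. The first derivative of the norm then vanishes and gives no information. The related multiple poles of conformal blocks were studied at low orders in [8]. Here we determine what replaces the first derivative.

*The hierarchy*

Let $\mathfrak a$ be a complex simple Lie algebra $\mathfrak g$, or its untwisted affinization at shifted level $\kappa=k+h^\vee\neq0$. The letters $\alpha,\beta$ denote real roots, and $X_\alpha=\langle X,\alpha^\vee\rangle$ for any weight $X$. Let $\mathcal V(\Lambda)$ be the Verma module of highest weight $\lambda=\Lambda-\rho$, with highest vector $v$ and Shapovalov form $S_\Lambda$. We write

$$X\xrightarrow{\ \beta\ }Y\qquad\text{if}\qquad\beta>0,\quad m=X_\beta\in\mathbb Z_{>0},\quad Y=s_\beta X=X-m\beta ,$$

and denote by $\succeq$ the order generated by these arrows.

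For each $\Lambda'\prec\Lambda$ there is one singular vector $\theta v\in\mathcal V(\Lambda)$ of weight $\mu=\Lambda'-\rho$, and there are no others besides $v$. We normalize the polynomial $\theta$ in the Chevalley generators $f_i$ so that it becomes $1$ when every $f_i$ is replaced by $1$.

Put $\varrho(a)=\Gamma(1+a)/\Gamma(1-a)$. Let $\hat\varrho=\varrho$ except at the non-zero integers, where

$$\hat\varrho(n)=\hat\varrho(-n)^{-1}=(-1)^n\,n!\,(n-1)!\,,\qquad n>0 .$$

Choose a Weyl group element with $w\Lambda=\Lambda'$, let $N(w)=\{\alpha>0:w\alpha<0\}$, and define

$$\ell=\#\{\alpha\in N(w):\Lambda_\alpha\in\mathbb Z_{>0}\}-\#\{\alpha\in N(w):\Lambda_\alpha\in\mathbb Z_{<0}\},\tag{1.2}$$

$$R=(-1)^{\mathrm{ht}(\Lambda-\Lambda')}\prod_{\alpha\in N(w)}\hat\varrho(\Lambda_\alpha),\tag{1.3}$$

$$\mathcal E(\nu)=\sum_{\Lambda=X^0\xrightarrow{\beta_1}\cdots\xrightarrow{\beta_\ell}X^\ell=\Lambda'}\ \prod_{j=1}^{\ell}\frac{(X^{j-1},\beta_j)}{(\nu,\Lambda-X^j)} .\tag{1.4}$$

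We will see that the rational function $\mathcal E$ can have poles only at $\nu_\beta=0$ with $\Lambda\xrightarrow{\beta}Y\succeq\Lambda'$. Call a weight $\nu$ *admissible* if it avoids these hyperplanes and $\mathcal E(\nu)\ne0$.

Our main result is the following. *Every strictly dominant $\nu$ is admissible. For admissible $\nu$ there is a deformation $\theta(t)=\theta_0+t\theta_1+\dots+t^{\ell-1}\theta_{\ell-1}$ of $\theta_0=\theta$ such that*

$$S_{\Lambda+t\nu}(\theta(t),\,\cdot\,)=O(t^\ell),\qquad S_{\Lambda+t\nu}(\theta(t),\theta(t))=B\,t^\ell+O(t^{\ell+1}),\qquad B=\frac{R}{\mathcal E(\nu)} .\tag{1.5}$$

*Every deformation obeying the first equation gives the same $B$, and none obeys it with a higher power of $t$.*

No integrality or regularity of $\Lambda$ is assumed.

*Classical and quantum relations*

Let $\varphi$ take values in the Cartan subalgebra of $\mathfrak g$ and solve the Toda equation

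$$\partial\bar\partial\varphi=\frac M2\sum_i\alpha_i^\vee\,e^{\alpha_i(\varphi)},\qquad M\neq0 .\tag{1.6}$$

We give a closed expression (4.4) for operators $\xi_{f_i}$ built from the modes of the $W$-currents. Let $D_j$ be $\theta_j$ with $f_i$ replaced by $\xi_{f_i}$. Then

$$\bar D_0\sum_{j=1}^{\ell}\frac1{j!}\,D_{\ell-j}\Big[(-\nu(\varphi))^j\,e^{-\lambda(\varphi)}\Big]=\Big(-\frac M2\Big)^{\mathrm{ht}(\lambda-\mu)}\frac{R}{\mathcal E(\nu)}\;e^{-\mu(\varphi)} .\tag{1.7}$$

For $sl(2)$ this is (1.1). The same hierarchy holds in the isotopic coordinates of the WZNW model, with $M=-2$.

At finite level, (1.5) gives the relations inside disc correlators of currents. They become operator identities under assumptions of the kind made in [1], which we state but do not prove. Independently of those assumptions, Eq. (5.5) relates the $\widehat{sl}(2)$ and Virasoro coefficients for every $\ell$.

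*Relation to earlier work*

In algebraic terms, $\ell$ is the depth of $\theta$ in the Jantzen filtration. For $\mathfrak a=\mathfrak g$ and $\nu=\rho$ its value follows from the Jantzen conjecture, proved by Beilinson and Bernstein [9].

The result closest to our formula for $B$ is due to Williamson [10]. He showed that one entry of the local intersection form of a Soergel bimodule is an equivariant multiplicity, up to a positive constant. Through work of Soergel and Kübel he related this to the dependence of the Jantzen filtration on $\nu$. We compute the Shapovalov norm itself, with its constant, and use neither of these theorems.

The induction on roots below is Shapovalov's [11], and the use of residues follows [12]. For $\mathfrak a=\mathfrak g$ the one-logarithm coefficient is closely related to the Gamma factors of Whittaker functions [13]. Sums like (1.4) are familiar from the equivariant Chevalley formula [14]. To our knowledge the general formula for $B$, the hierarchy (1.7), and (5.5) for $\ell>1$ are new.

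Section 2 collects the algebraic tools, and section 3 proves (1.5). Section 4 derives the classical relations, section 5 treats finite level, and section 6 lists open points. The appendices contain a uniqueness argument and a direct check at level three.

## 2 Degenerate Representations

Let $U=U(\mathfrak n_-)$, and let $U_\gamma$ be its subspace of weight $-\gamma$. We identify every Verma module with $U$. Let $\chi:U\to\mathbb C$ be the homomorphism with $\chi(f_i)=1$.

The form $S_X$ is contravariant for the anti-involution $\sigma$ which exchanges $e_i$ and $f_i$ and fixes the Cartan subalgebra. We write $\langle y\rangle_X=S_X(v,yv)$ for $y\in U(\mathfrak a)$, with $\langle1\rangle_X=1$. In the affine case weights include the level, so a deformation $X+t\nu$ may change it.

We use three facts about non-critical weights. The first two are in [15], and the third is reproved in Appendix A.

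**(a)** The determinant of $S_X$ on $U_\gamma$ is a non-vanishing function times $\prod_{\beta>0}\prod_{m\ge1}(X_\beta-m)^{\dim U_{\gamma-m\beta}}$.

**(b)** The irreducible quotient $\mathcal L(Y)$ of $\mathcal V(Y)$ is a subquotient of $\mathcal V(X)$ only if $X\succeq Y$.

**(c)** A singular vector of given weight in $\mathcal V(X)$ is unique up to a factor.

### 2.1 Lifts of singular vectors

Let $\theta v\in\mathcal V(\Lambda)$ be singular of weight $\mu=\Lambda'-\rho$. A *lift of order $n$* is a holomorphic family $\theta(t)\in U_{\Lambda-\Lambda'}$ with $\theta(0)=\theta$ and $S_{\Lambda+t\nu}(\theta(t),\cdot)=O(t^n)$. Any holomorphic family through $\theta$ is a lift of order one. Set

$$b=\lim_{t\to0}t^{-n}S_{\Lambda+t\nu}(\theta(t),\theta).$$

If $\tilde\theta(t)$ is another lift of order $n$, then $t^{-n}S(\theta(t),\tilde\theta(t))$ tends both to $b$ and to $\tilde b$. Hence $b$ does not depend on the lift. If $b\neq0$, there is no lift of order $n+1$.

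At $t=0$ the component of weight $\mu$ of $y\theta v$ is $\langle y\rangle_{\Lambda'}\theta v$. Therefore, for every $y\in U(\mathfrak a)$,

$$S_{\Lambda+t\nu}\big(\theta(t)v,\;y\,\theta v\big)=t^n\,b\,\langle y\rangle_{\Lambda'}+O(t^{n+1}).\tag{2.1}$$

The same holds with $\theta(t)$ in both arguments.

### 2.2 Additivity of $\ell$ and multiplicativity of $R$

Let $n_a(X)$ be the number of positive real roots with $X_\alpha=a$. It is finite at non-critical level. The roots made positive by $w$ are the positive roots outside $N(w)$ and the negatives of those in $N(w)$. Hence

$$\#\{\alpha\in N(w):\Lambda_\alpha=a\}-\#\{\alpha\in N(w):\Lambda_\alpha=-a\}=n_a(\Lambda)-n_a(\Lambda').\tag{2.2}$$

Since $\hat\varrho(a)\hat\varrho(-a)=1$ and $\hat\varrho(0)=1$, Eqs. (1.2) and (1.3) involve $w$ only through these differences. Thus $\ell(\Lambda,\Lambda')$ and $R(\Lambda,\Lambda')$ do not depend on $w$, and

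$$\ell(X,Z)=\ell(X,Y)+\ell(Y,Z),\qquad R(X,Z)=R(X,Y)\,R(Y,Z).\tag{2.3}$$

## 3 The Zamolodchikov Coefficients

### 3.1 One logarithm

Let $H_{\beta,m}$ be the hyperplane $X_\beta=m$. We want to show that it carries a polynomial family of singular vectors $\theta_{\beta,m}(X)\in U_{m\beta}$, with $\chi(\theta_{\beta,m})=1$, whose first-order coefficient is $b=\nu_\beta\,r_{\beta,m}(X)$, where

$$r_{\beta,m}(X)=(-1)^{m(\mathrm{ht}\,\beta-1)}\,m!\,(m-1)!\prod_{\alpha\in N(s_\beta)\setminus\{\beta\}}\varrho(X_\alpha).\tag{3.1}$$

Given such a family, $b$ is linear in $\nu$ and polynomial in $X$. It vanishes for $\nu_\beta=0$, since the lift $\theta_{\beta,m}(X+t\nu)$ is then null. So $b=\nu_\beta r_{\beta,m}$ for some polynomial $r_{\beta,m}$.

We use induction on the height of $\beta$. For $\beta=\alpha_i$ take $f_i^m$, whose norm $m!\prod_{j=1}^m(X_{\alpha_i}-j)$ gives (3.1).

Otherwise choose $i$ with $n=m\langle\beta,\alpha_i^\vee\rangle>0$, and let $\beta'=s_i\beta$, a positive root of smaller height. Consider the Zariski dense set of $X\in H_{\beta,m}$ for which $p=-X_{\alpha_i}$ is a positive integer. Put

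$$X'=s_iX\in H_{\beta',m},\qquad\theta'=\theta_{\beta',m}(X'),\qquad q=p+n .$$

The vector $f_i^pv$ generates $\mathcal V(X)\subset\mathcal V(X')$, and the quotient is integrable for the $i$-th $sl(2)$. The vector $\theta'v$ is killed by $e_i$ and has $\alpha_i^\vee$-weight $q-1$. So $f_i^q\theta'v$ is singular and vanishes in the quotient:

$$f_i^q\,\theta'=\theta\,f_i^p .\tag{3.2}$$

This defines a singular vector $\theta$ of $\mathcal V(X)$ with $\chi(\theta)=1$. After inverting $f_i$ we have $\theta=\sum_j\binom qj(\mathrm{ad}f_i)^j(\theta')f_i^{\,n-j}$. This finite sum is polynomial in $X$. It lies in $U$ and is singular on a dense set, hence on all of $H_{\beta,m}$.

To compute the norm, choose $\nu$ with $\nu_{\alpha_i}=0$ and $\nu_\beta=\nu_{\beta'}=1$, and $\omega$ with $\omega_{\alpha_i}=1$. On the weight space of $e_i\theta'v$, the eigenvalues of $e_if_i$ have the form $(j+1)(q+1+j)$ with $j\geq0$. So $e_i$ maps onto that space. Consequently $\theta'$ extends to a holomorphic family $\theta'(\varepsilon,t)$ killed by $e_i$ in $\mathcal V(X'+\varepsilon\omega+t\nu)$. For this family

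$$S(f_i^q\theta',f_i^q\theta')=q!\;\varepsilon(\varepsilon+1)\cdots(\varepsilon+q-1)\;S(\theta',\theta').$$

At $\varepsilon=0$ the argument leading to (3.2) gives $f_i^q\theta'(0,t)=\theta(t)f_i^p$, with $\theta(0)=\theta$. This vector lies in the radical, so its variation does not contribute to the $\varepsilon$-derivative of the left side. Applying (2.1) to $f_i^p$, we find

$$p!\,(p-1)!\;S_{X+t\nu}(\theta(t),\theta(t))=q!\,(q-1)!\;S_{X'+t\nu}(\theta'(0,t),\theta'(0,t)).$$

The derivative in $t$ yields

$$r_{\beta,m}(X)=\frac{q!\,(q-1)!}{p!\,(p-1)!}\;r_{\beta',m}(s_iX).\tag{3.3}$$

On the other hand $N(s_\beta)=\{\alpha_i,-s_\beta\alpha_i\}\sqcup s_iN(s_{\beta'})$. With $a=X_{\alpha_i}$, the two additional roots contribute to (3.1) the factor

$$\varrho(a)\varrho(n-a)=\prod_{j=0}^{n-1}(a-j)(n-a-j).\tag{3.4}$$

At $a=-p$ this is $(-1)^n$ times the ratio in (3.3), and $n=m(\mathrm{ht}\,\beta-\mathrm{ht}\,\beta')$. This proves (3.1).

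Products of the $\theta_{\beta,m}$ along chains give all the singular vectors listed in the introduction. By (c) and the normalization $\chi=1$, such a product does not depend on the chain.

We also need the behaviour of (3.1) near an arbitrary arrow $X\xrightarrow{\beta}Y$. For a positive integer $n$ one has $\varrho(n+t)\simeq\hat\varrho(n)\,t$ and $\varrho(-n+t)\simeq\hat\varrho(-n)/(-t)$. So on the hyperplane $\nu_\beta=0$,

$$r_{\beta,m}(X+\nu)=R(X,Y)\,\pi_{XY}(\nu)+\text{higher degree},\qquad\pi_{XY}=\frac{\prod_{X_\alpha\in\mathbb Z_{>0}}\nu_\alpha}{\prod_{X_\alpha\in\mathbb Z_{<0}}(-\nu_\alpha)},\tag{3.5}$$

where $\alpha$ runs over $N(s_\beta)\setminus\{\beta\}$.

These roots come in pairs $\alpha$, $\alpha'=-s_\beta\alpha$, with $X_\alpha+X_{\alpha'}=m\langle\beta,\alpha^\vee\rangle\in\mathbb Z_{>0}$ and $\nu_{\alpha'}=-\nu_\alpha$. Each factor of the denominator therefore cancels against its partner. Thus $\pi_{XY}$ is a product of $\ell(X,Y)-1$ non-zero linear forms. In particular every arrow has $\ell\ge1$, and $\pi_{XY}=1$ when $\ell(X,Y)=1$.

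### 3.2 Residues of the inverse form

Let $G_\gamma(X)\in U_\gamma\otimes U_\gamma$ be the inverse of $S_X$. Take a generic point $X\in H_{\beta,m}$ and a line $X+t\nu$ with $\nu_\beta=1$.

The subspace $U_{\gamma-m\beta}\,\theta_{\beta,m}$ lies in the radical and has dimension $d=\dim U_{\gamma-m\beta}$. Relative to this subspace and a complement,

$$S_{X+t\nu}=\begin{pmatrix}tA&tA'\\ tA'^{T}&C\end{pmatrix},\qquad\det S_{X+t\nu}=t^d\big(\det A(0)\det C(0)+O(t)\big).$$

By (a), both $A(0)$ and $C(0)$ are invertible. The inverse therefore has a simple pole with residue $A(0)^{-1}$. By (2.1), $A(0)=r_{\beta,m}S_{X-m\beta}$. Hence

$$(X_\beta-m)\,G_\gamma(X)\Big|_{H_{\beta,m}}=\frac1{r_{\beta,m}(X)}\,G_{\gamma-m\beta}(X-m\beta)\cdot(\theta_{\beta,m}\otimes\theta_{\beta,m}).\tag{3.6}$$

### 3.3 The leading singularity

Fix $\Lambda\succ\Lambda'$. Let $\mathcal P$ be the finite set of $X\preceq\Lambda$ with $U_{X-\Lambda'}\neq0$. For $X\in\mathcal P$, the space $U_{X-\Lambda'}$ is the subspace of weight $\mu+\nu$ in $\mathcal V(X+\nu)$. We first isolate the part of it that belongs to $\mathcal L(\Lambda')$.

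The modules $\mathcal L(X)$, $X\in\mathcal P$, are simple and pairwise non-isomorphic. By the Jacobson density theorem, some $\Omega\in U(\mathfrak a)$ fixes the highest vector of $\mathcal L(\Lambda')$ and kills the weight $\mu$ subspace of all the others. We may replace $\Omega$ by its component of weight zero.

This element acts on $U_{X-\Lambda'}$ polynomially in $\nu$. By (b), its eigenvalues at $\nu=0$ lie in $\{0,1\}$. Let $\Pi_X(\nu)$ be the spectral projector for the eigenvalues near $1$. It has the following properties:

- It is holomorphic near $\nu=0$ and commutes with embeddings of Verma modules.
- It vanishes identically unless $X\succeq\Lambda'$, and $\Pi_{\Lambda'}=1$.
- For $X\succeq\Lambda'$, $\Pi_X(0)$ fixes the normalized singular vector $\theta_X\in U_{X-\Lambda'}$.

Define $\mathcal G_X(\nu)=(\Pi_X(\nu)\otimes1)\,G_{X-\Lambda'}(X+\nu)$, and write $\mathrm{Res}_\beta f=(\nu_\beta f)|_{\nu_\beta=0}$. By (3.6), near $\nu=0$ this function has at most simple poles, attached to the arrows $X\xrightarrow{\beta}Y\succeq\Lambda'$. Their residues are

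$$\mathrm{Res}_\beta\,\mathcal G_X=\frac1{r_{\beta,m}(X+\nu)}\;\mathcal G_Y\cdot(\theta_{\beta,m}\otimes\theta_{\beta,m}).\tag{3.7}$$

The restriction of $\mathcal G_Y$ to $\nu_\beta=0$ makes sense because $Y_\beta<0$.

Expand $\mathcal G_X$ in homogeneous rational functions of $\nu$. We will repeatedly use one observation: *a homogeneous function of negative degree, with at most simple poles on hyperplanes and all residues zero, is a polynomial and therefore vanishes.*

We claim that for $X\succeq\Lambda'$

$$\mathcal G_X=c(X,\Lambda')\;\theta_X\otimes\theta_X+\text{higher degree},\tag{3.8}$$

where $c(X,\Lambda')$ is homogeneous of degree $-\ell(X,\Lambda')$. This holds for $X=\Lambda'$, with $c=1$.

Suppose it holds below $X$. By (3.5) and (2.3), each residue (3.7) has no terms of degree less than

$$-(\ell(X,Y)-1)-\ell(Y,\Lambda')=1-\ell(X,\Lambda').$$

By the observation, $\mathcal G_X$ has no terms of degree less than $-\ell(X,\Lambda')$. In that degree all residues are multiples of $\theta_X\otimes\theta_X$, because $\theta_Y\theta_{\beta,m}(X)=\theta_X$. Applying the observation modulo this tensor proves (3.8).

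We also obtain

$$\mathrm{Res}_\beta\,c(X,\Lambda')=\frac{c(Y,\Lambda')}{R(X,Y)\,\pi_{XY}} .\tag{3.9}$$

These residues determine $c$, so it does not depend on $\Omega$ or $\Lambda$. We set $c(X,Z)=0$ unless $X\succeq Z$. Then (3.9) holds for every arrow and every second argument.

### 3.4 The sum over chains

To solve (3.9), consider

$$\Delta(X)=(\nu,X-\Lambda')\,c(X,\Lambda')-\sum_{Z\xrightarrow{\alpha}\Lambda',\ \ell(Z,\Lambda')=1}\frac{(Z,\alpha)}{R(Z,\Lambda')}\;c(X,Z).$$

This vanishes unless $X\succ\Lambda'$. If $\ell(X,\Lambda')=1$, there is a single arrow $X\xrightarrow{\beta}\Lambda'$ and $c=1/(R\nu_\beta)$. Then $\Delta(X)=0$, because $(\nu,m\beta)=(X,\beta)\nu_\beta$.

If $\ell(X,\Lambda')\geq2$, then $\Delta(X)$ has negative degree. On $\nu_\beta=0$ we have $(\nu,X)=(\nu,Y)$, so (3.9) gives

$$\mathrm{Res}_\beta\Delta(X)=\frac{\Delta(Y)}{R(X,Y)\,\pi_{XY}} .$$

By induction $\Delta(X)=0$. Iterating this identity in the second argument and using (2.3), we get

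$$c(\Lambda,\Lambda')=\mathcal E/R .\tag{3.10}$$

The sum (1.4) is not empty. Indeed, let $X\xrightarrow{\beta}Y$ be an arrow with no weight strictly between $X$ and $Y$ in the order $\succeq$. By (3.9), $\nu_\beta\,c(X,Y)$ is a non-zero polynomial of degree $1-\ell(X,Y)$, so $\ell(X,Y)=1$. Every maximal chain from $\Lambda$ to $\Lambda'$ therefore has $\ell$ steps. For strictly dominant $\nu$ all terms in (1.4) are positive, so $\nu$ is admissible.

Finally, for admissible $\nu$ define

$$\theta(t)=B\,t^\ell\,(\chi\otimes1)\,\mathcal G_\Lambda(t\nu).$$

By (3.8) and (3.10) this is holomorphic, with $\theta(0)=\theta$. By the definition of $\mathcal G_\Lambda$,

$$S_{\Lambda+t\nu}(\theta(t),u)=B\,t^\ell\,\chi\big(\Pi_\Lambda(t\nu)\,u\big),\qquad u\in U_{\Lambda-\Lambda'} .$$

So $\theta(t)$ is a lift of order $\ell$ with $b=B$. It remains one when the powers $t^\ell$ and higher are dropped. Together with section 2.1, this completes the proof of the main result.

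### 3.5 Geometrical meaning

Let $\mathfrak a=\mathfrak g$, and put

$$I(X)=\{\alpha>0:X_\alpha\in\mathbb Z_{>0}\},\qquad\zeta(X)=\mathcal E(X,\Lambda')\prod_{\alpha\in I(X)}\nu_\alpha .$$

By (2.2), $\zeta(X)$ is a polynomial of degree $|I(\Lambda')|$. We set it to zero unless $X\succeq\Lambda'$.

For an arrow $X\xrightarrow{\beta}Y$, the set $s_\beta I(Y)$ consists of $I(X)\setminus N(s_\beta)$ and the roots $-\alpha$ with $\alpha\in N(s_\beta)$ and $X_\alpha\in\mathbb Z_{<0}$. On $\nu_\beta=0$ it follows that

$$\pi_{XY}=\prod_{\alpha\in I(X)\setminus\{\beta\}}\nu_\alpha\Big/\prod_{\alpha\in I(Y)}\nu_\alpha ,$$

and (3.9) becomes

$$\zeta(X)\equiv\zeta(s_\beta X)\pmod{\nu_\beta}.\tag{3.11}$$

For integral $\Lambda$, the Weyl orbit labels the torus fixed points of a flag variety of the Langlands dual group. Eq. (3.11), together with the degree, the support and the value at $\Lambda'$, characterizes the equivariant class of the Schubert variety with fixed points $X\succeq\Lambda'$ [14]. Thus $\mathcal E$ is the equivariant multiplicity of that variety transverse to the cell of $\Lambda$. This gives a geometrical meaning to the coefficients, as sought in [2].

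If $I(\Lambda')$ is empty, (3.11) gives $\zeta=1$. In particular, let $\lambda$ be dominant integral and let $w$ be the longest Weyl element. Using $\mathrm{ht}(\Lambda-w\Lambda)=\sum_{\alpha\in N(w)}\Lambda_\alpha$, we find

$$B=\prod_{\alpha>0}\Lambda_\alpha!\,(\Lambda_\alpha-1)!\;\nu_\alpha .\tag{3.12}$$

There is one logarithm, and one factor of the form $m!\,(m-1)!$, for each positive root.

## 4 Classical Relations in WZNW and Toda Theories

### 4.1 The WZNW model

Take $\mathfrak a=\mathfrak g$. On the Gauss cell define $\Phi_\lambda(n_-e^{-\varphi}n_+)=e^{-\lambda(\varphi)}$. Two commuting copies of $\mathfrak g$ act on functions by

$$(y\Psi)(g)=\frac d{ds}\Psi(ge^{sy})\Big|_{s=0},\qquad(\bar y\Psi)(g)=\frac d{ds}\Psi(e^{s\sigma(y)}g)\Big|_{s=0}.$$

The function $\Phi_\lambda$ is a highest vector of weight $\lambda$ for both copies, and it equals $1$ on $N_\pm$. Hence $(\bar u\,y\,\Phi_\lambda)(1)=S_\Lambda(uv,yv)$ for $u,y\in U(\mathfrak g)$.

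By (1.5) and (2.1), the following equations hold at $g=1$ after applying any $y\in U(\mathfrak g)$:

$$\theta(t)\,\Phi_{\lambda+t\nu}=O(t^\ell),\qquad\bar\theta\,\theta(t)\,\Phi_{\lambda+t\nu}=t^\ell B\,\Phi_\mu+O(t^{\ell+1}).\tag{4.1}$$

The coefficient of each power of $t$ is analytic in $(n_-,\varphi,n_+)$. So (4.1) holds everywhere.

Take the coefficient of $t^\ell$ and use $\bar\theta\Phi_\lambda=0$. The result is (1.7) with $M=-2$ and with $\theta_j$ in place of $D_j$.

The WZNW primary with isotopic coordinates $x,\bar x\in N_-$ is $\Phi_\lambda(\sigma(\bar x)\,g\,x)$, and the $\theta_j$ act on it as differential operators in $x$. For $SL(2)$ and positive hermitian $g$ this function is $(|x-x_0|^2e^\phi+e^{-\phi})^{m-1}$, and $\theta=\partial_x^m$. This recovers the classical relations of [2, 3].

### 4.2 Decoupling operators in Toda theory

We work with local analytic solutions of (1.6). The shift $\varphi\to\varphi+\rho^\vee\ln(-M/2)$ sets $M=-2$. Undoing it in (4.1) produces the power of $-M/2$ in (1.7). So let $M=-2$.

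We recall the description of Toda theory as a reduced WZNW model [16]. Put $F=\sum_if_i$ and complete it to a principal triple $(E,2\rho^\vee,F)$. Let $E_a$ be a homogeneous basis of $\ker\mathrm{ad}E$, of degrees $d_a$, with $E_1=E$. Normalize the invariant form on $\mathfrak g$ by $(E,F)=1$.

Given $\varphi$, solve

$$n_-^{-1}\partial n_-=\sum_ie^{\alpha_i(\varphi)}f_i,\qquad\bar\partial n_+\,n_+^{-1}=\sum_ie^{\alpha_i(\varphi)}e_i ,$$

and put $g=n_-e^{-\varphi}n_+$. The current

$$J=g^{-1}\partial g=n_+^{-1}(F-\partial\varphi)n_++n_+^{-1}\partial n_+$$

is holomorphic by (1.6). The freedom $n_+\to n_+n(z)$ brings it uniquely to the form

$$J=F+\sum_aW_a(z)\,E_a .\tag{4.2}$$

The antiholomorphic current $\sigma(\bar\partial g\,g^{-1})$ is treated in the same way. Local fields at $z_0$ are functions of $g$ and of finitely many derivatives of $W_a$ and $\bar W_a$ at that point.

Write $\nabla=\partial+\mathrm{ad}J$. The $W$-transformation with holomorphic parameters $\epsilon_a$ is [16]

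$$\delta g=gK,\qquad\delta J=\nabla K\in\ker\mathrm{ad}E,\qquad(E_a,K)=\epsilon_a .\tag{4.3}$$

The last two conditions determine $K$ degree by degree, as a differential polynomial in the $W_a$ and $\epsilon_a$. The mode $W^a_{p-d_a}$, $p\geq0$, acts on local fields by (4.3) with $\epsilon_b=\delta_{ab}(z-z_0)^p$. In particular $W^1_n=L_n$ and $L_{-1}=\partial$.

For $y\in\mathfrak g$ we define

$$\xi_y=\sum_a\sum_{p\ge0}\frac1{p!}\,(\nabla^pE_a,\,y)\;W^a_{p-d_a}.\tag{4.4}$$

The coefficients are differential polynomials in the currents, evaluated at $z_0$. Only finitely many terms act non-trivially on a given local field.

To find the action of $\xi_y$, let $K$ solve $\nabla K=0$ with $K(z_0)=y$. It satisfies (4.3) with parameters $\epsilon_a=(E_a,K)$, and

$$\partial^p\epsilon_a=(\nabla^pE_a,K).$$

Thus (4.4) is the Taylor expansion of this particular $W$-transformation. It follows that $\xi_y$ annihilates all the currents, and acts on functions of $g$ as the operator $y$ of section 4.1. Likewise $\bar\xi_y$ acts as $\bar y$.

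Hence $D_j=\theta_j(\xi)$ acts on functions of $g$ as $\theta_j$. Since $e^{-\lambda(\varphi)}=\Phi_\lambda(g)$, the second equation in (4.1) proves (1.7). The first gives $\ell$ decoupling equations,

$$\sum_{j=0}^{n}\frac1{j!}\,D_{n-j}\big[(-\nu(\varphi))^je^{-\lambda(\varphi)}\big]=0,\qquad0\le n<\ell .\tag{4.5}$$

### 4.3 Examples

For $sl(2)$ one has $J=f-\frac12Te$, where $T$ is the energy-momentum tensor in the convention of [2]. For highest weight $m-1$, the fields $\psi_n=\xi_f^{\,n}e^{-\lambda(\varphi)}$ obey

$$\psi_{n+1}=\partial\psi_n+\tfrac12\,n(m-n)\,T\,\psi_{n-1}.$$

This recursion is the formal determinant which defines the uniformizing Schwarzian operator in Appendix C of [2]. Varying the weight in its coefficients adds to (1.7) only terms killed by the opposite decoupling operator. Here $\ell=1$ and $B=m!\,(m-1)!\,\nu_\alpha$, so the choice $\nu=\alpha$ gives (1.1).

For $sl(3)$ take $\lambda=0$ and $\theta=f_2^2f_1$, and write $\nu_i=\nu_{\alpha_i}$. There are two chains of length $\ell=2$, and

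$$\mathcal E=\frac1{\nu_1+2\nu_2}\Big(\frac2{\nu_1}+\frac1{\nu_2}\Big)=\frac1{\nu_1\nu_2},\qquad R=2 .$$

We have $e_1\theta v=t\nu_1f_2^2v$ and $e_2\theta v=2t\nu_2f_2f_1v$. Both are $t$ times vectors that are null at $t=0$, so $\theta$ is already a lift of order two. With $\varphi=\varphi_1\alpha_1^\vee+\varphi_2\alpha_2^\vee$, the coefficient of $\nu_1\nu_2$ in (1.7) is

$$\bar\xi_{f_2}^{\,2}\,\bar\xi_{f_1}\;\xi_{f_2}^{\,2}\,\xi_{f_1}\,[\varphi_1\varphi_2]=-\frac{M^3}4\,e^{3\varphi_2}.$$

## 5 Finite Level: from WZNW to Liouville

### 5.1 Operator-valued relations

Let $\mathfrak a$ be affine, and let $V_X$ be fields of highest weight $X-\rho$ for both current algebras. In this subsection only, we assume:

1. Correlators of descendants of $V_X$ are holomorphic in $X$, level included, near $\Lambda$.
2. Null descendants decouple.

A correlator containing a given descendant of $uV_X$ is a linear form in $u\in U_{\Lambda-\Lambda'}$. By assumption 2 it annihilates all the residues (3.6). It therefore equals $S_X(u_X,u)$ with $u_X$ holomorphic. By (1.5), $\theta(t)V_{\Lambda+t\nu}$ and all its descendants are $O(t^\ell)$, and the same holds for $\bar\theta(t)$. So the limit

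$$\Psi=\lim_{t\to0}t^{-\ell}\,\bar\theta(t)\,\theta(t)\,V_{\Lambda+t\nu}$$

exists. Since $e_i\theta(t)v=O(t)$, we have $e_i\Psi=0$, and similarly $\bar e_i\Psi=0$. Thus $\Psi$ is a primary field of weight $\mu$. For $\ell=1$ this is the argument of [1, 3].

Now consider a disc whose boundary condition identifies $\bar y$ with $\sigma(y)$. The Ward identities give $\langle\bar u\,y\,V_X\rangle=\mathcal U(X)\,S_X(uv,yv)$, where $\mathcal U$ is the one-point function. By (2.1),

$$\mathcal U(\Lambda')\,\Psi=\frac{R}{\mathcal E(\nu)}\;\mathcal U(\Lambda)\,V_{\Lambda'}\tag{5.1}$$

holds on the disc with any number of current insertions. If $V_{\Lambda'}$ is the only primary of its weight, (5.1) is an operator identity.

### 5.2 Hamiltonian reduction

Take $\mathfrak a=\widehat{sl}(2)$. In the conventions of [2], our $\kappa$ equals $2-k=-b^{-2}$. For a root of height $2L+1$, the values of $X_\alpha$ on $N(s_\beta)$ are $m+l\kappa$ with $|l|\le L$. So (3.1) and (3.4) give

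$$r_{\beta,m}=(-1)^{m-1}\prod_{\substack{1-m\le p\le m,\ |l|\le L\\ (p,l)\ne(0,0)}}(p+l\kappa).\tag{5.2}$$

Here the level need not be deformed. The Weyl group is dihedral, so the weights between $\Lambda$ and $\Lambda'$ form either a chain or the usual braid. In the braid there are two weights at each intermediate distance, and arrows span odd distances. In both cases there are at most $\ell$ arrows $\Lambda\to Y\succeq\Lambda'$.

Since $\mathcal E$ is non-zero and has degree $-\ell$, it is a positive constant divided by $\prod\nu_\beta$. A variation of the spin at fixed $k$ is therefore admissible.

Put $\eta=X_{\alpha_0}$. Hamiltonian reduction assigns to $X$ the Virasoro Verma module with

$$c=13-6(\kappa+\kappa^{-1}),\qquad h(X)=\frac{\eta^2-(\kappa-1)^2}{4\kappa}.$$

For the roots $\beta_\pm=n\delta\pm\alpha_0$, $n\geq1$, we have $X_{\beta_\pm}=n\kappa\pm\eta$ and

$$h(X)-h_{m,n}=-\frac{(X_{\beta_+}-m)(X_{\beta_-}-m)}{4\kappa},\qquad h_{m,n}=\frac{(m-n\kappa)^2-(\kappa-1)^2}{4\kappa}.\tag{5.3}$$

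The corresponding arrow sends $\eta$ to $\eta'=\eta\mp2m$ and raises $h$ by $mn$.

Assume $\eta\notin\mathbb Z$, a condition preserved by arrows. Then $\alpha_0$ labels no arrow. Moreover $h$ separates the weights below $\Lambda$: opposite values of $\eta$ cannot differ by an even integer, and two linked weights with equal $\eta$ coincide because they have equal norm.

By (5.3), the Kac determinant and the Feigin–Fuchs theorem [17], the Virasoro modules then obey the analogues of (a), (b) and (c), with the same hyperplanes and the same order. The role of $\chi$ is played by the coefficient of the pure power of $L_{-1}$.

Yanagida's theorem [7] states that the norm of the null vector $L_{-1}^{mn}+\cdots$ has $h$-derivative

$$2\kappa^{1-2mn}\prod_{\substack{1-m\le p\le m,\ 1-n\le l\le n\\ (p,l)\ne(0,0),(m,n)}}(p+l\kappa).$$

By (5.3), multiplying by $(m-n\kappa)/2\kappa$ gives the derivative $r^{\rm Vir}_{\beta,m}$ with respect to $X_\beta$. The result is

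$$r^{\rm Vir}_{\beta_\pm,m}=(-1)^m\kappa^{-2mn}A\;r_{\beta_-,m},\qquad A=\prod_{p=-m}^{m-1}(p+n\kappa).$$

For $\beta_-$ we have $A=\Gamma(\eta')/\Gamma(\eta)$. For $\beta_+$, the additional rows $l=-n$ and $l=n$ in (5.2) equal $A$ and $\Gamma(\eta)/\Gamma(\eta')$. In both cases

$$r^{\rm Vir}_{\beta,m}=(-1)^{m}\kappa^{-2mn}\,\frac{\Gamma(\eta')}{\Gamma(\eta)}\;r_{\beta,m}.\tag{5.4}$$

Sections 3.2–3.4 used only (a), (b), (c) and the first-order coefficient, so they apply to the Virasoro algebra. The factor in (5.4) is holomorphic, non-zero and multiplicative along chains, with $(-1)^m=(-1)^{\mathrm{ht}(m\beta)}$. It changes $R$ in (3.5) and leaves $\pi_{XY}$ unchanged.

We conclude that, for $\eta\notin\mathbb Z$, every Virasoro singular vector $L_{-1}^N+\cdots$ obeys (1.5) with the same $\ell$ as its $\widehat{sl}(2)$ partner, and with

$$B^{\rm Vir}=(-1)^{\mathrm{ht}(\Lambda-\Lambda')}\,\kappa^{-2N}\,\frac{\Gamma(\Lambda'_{\alpha_0})}{\Gamma(\Lambda_{\alpha_0})}\;B .\tag{5.5}$$

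The two sets of coefficients thus differ only by a renormalization of the primary fields. This extends the correspondence of [2] to finite level and to any number of logarithms.

## 6 Conclusion

Each singular vector at non-critical level has a Zamolodchikov coefficient $R/\mathcal E(\nu)$, which appears at order $\ell$ in the logarithm. Classically it gives the pointwise identities (1.7) for every simple Lie algebra. The Liouville hierarchy of [2] is the case of rank one, where $\ell=1$.

Several points remain open. The operator form of (5.1) is conditional, and a proof in general correlators would require control of the non-compact WZNW models. For affine algebras of higher rank and $\ell>1$, we have not shown that some direction at fixed level is always admissible.

Eq. (5.5) also leaves out some weights. Using the symmetry $(\kappa,\eta)\to(1/\kappa,\eta/\kappa)$, it covers all Virasoro Verma modules except those with $\eta\in\mathbb Z\cap\kappa\mathbb Z$. There two affine weights can reduce to the same conformal dimension, and the sum over chains has to be reconsidered.

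## Appendix A. Uniqueness of Singular Vectors

Suppose first that only finitely many weights lie below $\Lambda$. This is clear for $\mathfrak g$. It also holds for $\kappa\notin\mathbb R_{\geq0}$. Indeed, a linked weight $\Lambda-q-n\delta$, with $q$ in the finite root lattice and $n\geq0$, satisfies $(q,q)-2(\Lambda,q)=2n\kappa$, and this bounds $q$.

We argue by induction on the number of such weights. Let $\theta,\tilde\theta\in U_\gamma$ be independent singular vectors, and consider the module map

$$\mathcal V(\Lambda-\gamma)^{\oplus2}\to\mathcal V(\Lambda),\qquad(u,\tilde u)\mapsto u\theta+\tilde u\tilde\theta .$$

It has a kernel, because $\dim U_{n\gamma}$ grows more slowly than $2^n$. The kernel contains a singular vector. By induction its two components are multiples $cu$ and $\tilde cu$ of one vector $u\ne0$. Then $u(c\theta+\tilde c\tilde\theta)=0$, which is impossible since $U$ has no zero divisors.

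For $\kappa>0$ use the antipode $*$ of $U(\mathfrak a)$. Write $[e_i,\theta]=A+A'\alpha_i^\vee$ with $A,A'\in U$. Then $[e_i,\theta^*]=A^*-\alpha_i^\vee A'^*$, and

$$e_i\theta v=\big(A+(\Lambda_{\alpha_i}-1)A'\big)v\quad\text{in }\mathcal V(\Lambda),$$

$$e_i\theta^*v=\big(A+(\Lambda_{\alpha_i}-1)A'\big)^*v\quad\text{in }\mathcal V(\gamma-\Lambda).$$

So $\theta$ is singular exactly when $\theta^*$ is. The second module has shifted level $-\kappa$, and the first case applies.

## Appendix B. A Check at Level Three

Take $\kappa=-\frac12$ and $\eta=\frac52$, so that $c=28$ and $h=-2$. The only maximal chain has $\eta=\frac52\to-\frac32\to\frac12$. Its steps are $(\beta,m)=(\delta+\alpha_0,2)$ and $(\delta-\alpha_0,1)$, so $\ell=2$ and $N=3$.

Choose $\nu_{\alpha_0}=1$ at fixed level. Then $\mathcal E=1$, and (5.2) gives $R=-\frac{135}{128}$. Eq. (5.5) predicts

$$B^{\rm Vir}=(-1)\cdot64\cdot\frac43\cdot\Big(-\frac{135}{128}\Big)=90 .$$

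With $s=h+2=-\frac52t+O(t^2)$, the predicted norm is $\frac{72}5s^2$.

In the basis $L_{-1}^3,\ L_{-2}L_{-1},\ L_{-3}$ the Gram matrix is

$$\begin{pmatrix}-144&120&-48\\120&-40&-20\\-48&-20&44\end{pmatrix}+s\begin{pmatrix}312&-132&24\\-132&4&10\\24&10&6\end{pmatrix}+s^2\begin{pmatrix}-216&36&0\\36&8&0\\0&0&0\end{pmatrix}+O(s^3).$$

The vector $(1,2,2)-s\,(0,\frac85,2)$ is annihilated up to terms of order $s^2$. Its norm is $(-40+\frac{272}5)s^2=\frac{72}5s^2$ to leading order, as predicted.
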